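\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[]{Optimal Gradient Bounds for the Torsion Function\\ in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c_n$ be the best constant in $\|\nabla u\|_{L^\infty(\Omega)}\le c_n|\Omega|^{1/n}$, where $\Omega\subset\mathbb R^n$ is convex and $u$ solves $-\Delta u=1$ with zero boundary values. We give an explicit formula for $c_n$ with a relative error of exact order $n^{-2}$. In particular,
$$\lim_{n\to\infty}c_n=\frac1{\pi\sqrt e}.$$
We also identify the extremal shape in high dimensions: all maximizers converge in measure to the solid of greatest attraction $\{|x|^n<x_n\}$. The same body is asymptotically optimal under a perimeter constraint. Finally, in every dimension the maximal gradient is H\"older continuous with respect to the symmetric difference of domains, with optimal exponent $1/(n+1)$. This answers two questions of Hoskins and Steinerberger.
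\end{abstract}

\maketitle

\section{Introduction and result}

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be a bounded, convex domain and let $u=u_\Omega$ be its torsion function,
\begin{align*}
-\Delta u&=1\qquad\mbox{in}~\Omega,\\
u&=0\qquad\mbox{on}~\partial\Omega.
\end{align*}
We ask how large the gradient can be when the volume is given, and which domains make it large. Set
$$c_n=\sup_{\Omega~\mathrm{convex}}\frac{\|\nabla u\|_{L^\infty(\Omega)}}{|\Omega|^{1/n}}.$$
Our answer is in terms of the convex body
$$K=\{x\in\mathbb R^n:|x|^n<x_n\}$$
and the number
\begin{equation}\label{bn}
b_n=\frac{(n-1)\Gamma(n/2)}{\pi^{n/2}}\,|K|^{1-1/n},\qquad\mbox{where}\quad
|K|=\frac{\pi^{(n-1)/2}\,\Gamma\big(\frac{2n-1}{2n-2}\big)}{n\,\Gamma\big(\frac{n^2}{2n-2}\big)}.
\end{equation}

\begin{thm}[Main Result]\label{main}
We have $b_n\le c_n\le\frac n{n-1}b_n$ for every $n\ge2$. There are universal constants $0<c<C$ such that, for all large $n$,
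$$\Big(1+\frac c{n^2}\Big)b_n\le c_n\le\Big(1+\frac C{n^2}\Big)b_n.$$
In particular, with $\gamma$ denoting Euler's constant,
$$c_n=\frac1{\pi\sqrt e}\left(1+\frac{\log n+2\log(2\pi)-\gamma-3/2}{2n}+O\Big(\frac{\log^2n}{n^2}\Big)\right).$$
\end{thm}

This precision is enough to determine the shape. Define
$$\mathcal A_K(\Omega)=\inf_{\widetilde K}\frac{|\Omega\,\Delta\,\widetilde K|}{|\Omega|}\in[0,2],$$
where $\widetilde K$ runs through the rotated, translated and dilated copies of $K$ with $|\widetilde K|=|\Omega|$. This is the Fraenkel asymmetry with $K$ in place of the ball.

\begin{thm}[The extremal shape]\label{shape}
There is a universal constant $C$ such that, for every $n\ge2$ and every bounded, convex $\Omega\subset\mathbb R^n$,
$$\|\nabla u\|_{L^\infty(\Omega)}\le b_n\left(1+\frac C{n^2}-\frac{\mathcal A_K(\Omega)^2}{96\,n}\right)|\Omega|^{1/n}.$$
Consequently every maximizer satisfies $\mathcal A_K(\Omega)\le\sqrt{96C/n}$.
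\end{thm}

Closeness in measure is a strong conclusion in high dimensions, since a dilation by $1+1/n$ already multiplies the volume by about $e$. We do not find the exact value of $c_n$ for any fixed $n$. In low dimensions, in particular in the plane, the explicit bounds of Theorem~\ref{main} are weaker than known ones (see \S5). Our third result, Theorem~\ref{stab} below, is sharp in every dimension.

\subsection{Earlier bounds.}
In the plane, $\|\nabla u\|_{L^\infty}$ is the maximal shear stress in Saint Venant's theory of torsion. Lu and Steinerberger \cite{LS} showed that $c_n$ is bounded independently of $n$. Beck et al.\ \cite{many} proved
\begin{equation}\label{old}
c_n\le\frac1{\omega_n^{1/n}\sqrt n}\longrightarrow\frac1{\sqrt{2\pi e}}=0.241\dots,
\end{equation}
where $\omega_n$ is the volume of the unit ball. This is what the P-function estimate $|\nabla u|^2\le2\max u$ (see \cite{sperb}) gives together with Talenti's bound for $\max u$. Ellipsoids give one half of this limit. The true limit $1/(\pi\sqrt e)=0.193\dots$ is smaller than the one in \eqref{old} by the factor $\sqrt{2/\pi}$.

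Hoskins and Steinerberger \cite{HS} proved that \eqref{old} is strict for $n=2$, found numerically that $c_2\ge0.358$, and asked for the extremal domains. After work of Huang \cite{huang}, Burdzy, Ftouhi and Mariano \cite{BFM} proved that planar maximizers exist, are $C^1$ and have a flat side. Van den Berg, Bucur and Nahon \cite{BBN} extended this to all dimensions. There are numerical results up to dimension four \cite{martinet}. The closest earlier work on the constant is that of van den Berg \cite{vdB}. He computed the gradient at the centre of the base of a long cylinder over the unit ball of $\mathbb R^d$ and bounded it by $\sqrt{2/(\pi d)}$, so the factor $\sqrt{2/\pi}$ is already visible there.

\subsection{The solid of greatest attraction.}
The body $K$ is a superlevel set of $x_n/|x|^n$. Among homogeneous bodies of its volume it therefore exerts the largest Newtonian attraction on the origin. For $n=3$ this is a classical problem, treated for instance by Playfair \cite{playfair}. For $n=2$, $K$ is a disk. For $n\ge3$ its curvature vanishes at the origin and nowhere else. It was suggested in \cite{HS} that the curvature of planar maximizers might vanish at just one point. By \cite{BFM,BBN} this fails for exact maximizers, but it does describe their asymptotic shape.

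The problem has also been studied with the surface area in place of the volume \cite{huang,BFM,BBN}. In high dimensions the answer is the same.

\begin{corollary}\label{per}
We have
$$\sup_{\Omega~\mathrm{convex}}\frac{\|\nabla u\|_{L^\infty(\Omega)}}{|\partial\Omega|^{1/(n-1)}}=\frac{b_n}{(n\omega_n^{1/n})^{1/(n-1)}}\left(1+O\Big(\frac{\log n}{n^2}\Big)\right),$$
and every maximizer satisfies $\mathcal A_K(\Omega)^2=O(n^{-1}\log n)$.
\end{corollary}

\subsection{Expected lifetime of Brownian motion.}
The value $u(x)$ is the expected lifetime of Brownian motion (with generator $\Delta$) started at $x$. This suggests a heuristic, which is not used in the proofs. In a body of unit volume the $n-1$ tangential coordinates act as a clock: they reach the boundary at the almost deterministic time $T=1/(4\pi e)$. Until then the normal coordinate, started at height $\varepsilon$, only has to stay positive. It does so for an expected time of about $2\varepsilon\sqrt{T/\pi}=\varepsilon/(\pi\sqrt e)$, and the height of the survivors has density proportional to $ye^{-y^2/(4T)}$. The best domain distributes its volume in exactly the same way.

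\begin{corollary}\label{ray}
Let $\Omega_n\subset\mathbb R^n$ be convex, with $|\Omega_n|=1$ and $\|\nabla u_{\Omega_n}\|_{L^\infty}\ge(1-o(1/n))c_n$. After rigid motions, the volumes of the sections $\Omega_n\cap\{x_n=y\}$ converge in $L^1(\mathbb R)$ to the Rayleigh density
$$2\pi e\,y\,e^{-\pi ey^2}\,1_{\{y>0\}}.$$
\end{corollary}

In \cite{HS} the same question is also posed for a starting point at a fixed distance $\varepsilon$ from the boundary. In \S2.4 we find that maximal lifetime up to a factor $1-2/n$, uniformly in $\varepsilon$.

\subsection{Sharp Hermite-Hadamard inequalities.}
By an argument of Niculescu and Persson \cite{NP} (see \cite[\S1.5]{HS}), $c_n$ is also the best constant in
$$\int_\Omega f\,dx\le c_n|\Omega|^{1/n}\int_{\partial\Omega}f\,d\sigma$$
for subharmonic $f$ that are nonnegative on the boundary of a smooth convex domain. Theorem~\ref{main} thus gives the asymptotically sharp form of the dimension-free inequalities of \cite{LS,many}.

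\subsection{Stability.}
Two questions are raised in \cite[\S1.6]{HS}. Does the maximal gradient exceed that of the disk by at most a power of the Fraenkel asymmetry? More generally, is it H\"older continuous with respect to the symmetric difference? Continuity, without a rate, was proved in \cite{BBN}. Both answers are yes, and in the plane the best exponent is $1/3$.

\begin{thm}[Stability]\label{stab}
For every $n\ge2$ there is a constant $C_n$ such that all convex domains $\Omega_1,\Omega_2\subset\mathbb R^n$ of volume $1$ satisfy
$$\Big|\,\|\nabla u_{\Omega_1}\|_{L^\infty}-\|\nabla u_{\Omega_2}\|_{L^\infty}\Big|\le C_n\,|\Omega_1\Delta\Omega_2|^{\frac1{n+1}}.$$
The exponent cannot be increased, even for the upper bound on $\|\nabla u_{\Omega_2}\|_{L^\infty}$ when $\Omega_1$ is a ball.
\end{thm}

\subsection{Our Approach.}
We do not use the P-function. Green's formula expresses the normal derivative as the integral over $\Omega$ of the Poisson kernel of a supporting half-space, minus a boundary term. Dropping the boundary term already determines $c_n$ up to a factor $1-1/n$. (Bounding a gradient by rearranging a kernel is an old idea, see Cianchi \cite{cianchi}.) The shape, however, only enters at relative order $1/n$, which is the size of the term that was dropped. The main step is to control that term by an explicit function $\Phi$, independent of $\Omega$, such that the normal derivative is at most a fixed multiple of $\int_\Omega\Phi$. The problem then reduces to a pointwise inequality for $\Phi$.

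\section{Observations and Remarks}

We write $x=(x',y)\in\mathbb R^{n-1}\times\mathbb R$, $r=|x'|$, $H=\{y>0\}$ and
$$p(x)=\frac y{|x|^n},\qquad k_n=\frac2{n\omega_n}=\frac{\Gamma(n/2)}{\pi^{n/2}}.$$
Thus $k_np$ is the Poisson kernel of $H$ and $K=\{p>1\}$. A direct computation gives
\begin{equation}\label{gradp}
|\nabla\log p|^2=\frac1{y^2}+\frac{n(n-2)}{|x|^2}.
\end{equation}
In \S2 and \S3 the letters $c,C$ denote positive universal constants.

\subsection{A formula for the normal derivative.}

\begin{lemma}\label{green}
Let $D\subset H$ be a bounded $C^{1,1}$ domain with $0\in\partial D$. Let $v\in C^1(\overline D)$ satisfy $-\Delta v=1$, $v(0)=0$ and $\nabla v(0)=\tau e_n$.
\begin{enumerate}
\item If $v=u_D$, then $\displaystyle\frac\tau{k_n}=\int_Dp\,dx-\int_{\partial D}p\,|\nabla v|\,d\sigma$.
\item If $D=K$ and $v\ge0$, then $\displaystyle\frac\tau{k_n}=\int_K(p-1)\,dx+\int_{\partial K}v\,|\nabla p|\,d\sigma$.
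\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=p$ in the first case and $q=p-1$ in the second. On $D_\rho=D\cap\{|x|>\rho\}$, Green's identity reads
$$\int_{D_\rho}q\,dx=\int_{\partial D_\rho}(v\,\partial_\nu q-q\,\partial_\nu v)\,d\sigma.$$
On $\partial D$ the integrand is $p|\nabla v|$ in the first case and $-v|\nabla p|$ in the second. It has a fixed sign, so monotone convergence applies. On $|x|=\rho$ the integrand is $n\tau y^2\rho^{-n-1}+o(\rho^{1-n})$. Since $D$ is tangent to $\partial H$ at the origin, this part of the integral converges to $n\tau\omega_n/2=\tau/k_n$.
\end{proof}

\subsection{The body $K$.}
The function $|x|^n-y$ is convex and $C^2$, and it is negative somewhere, so $K$ is a convex $C^2$ domain. It lies in the unit ball. Since $p$ is homogeneous of degree $1-n$,
\begin{equation}\label{dist}
|\{p>t\}|=t^{-n/(n-1)}|K|\qquad(t>0),
\end{equation}
and therefore
\begin{equation}\label{ints}
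\int_K(p-1)\,dx=(n-1)|K|,\qquad\int_K\log p\,dx=\Big(1-\frac1n\Big)|K|.
\end{equation}
Lemma~\ref{green}(2) with $v=u_K$ yields
\begin{equation}\label{tauK}
\partial_yu_K(0)=k_n(n-1)|K|=b_n|K|^{1/n}.
\end{equation}

In polar coordinates $K$ is given by $|x|<\theta_n^{1/(n-1)}$, where $\theta=x/|x|$ lies in the upper hemisphere $\mathbb S_+$. With $s=n/(n-1)$,
$$n|K|=\int_{\mathbb S_+}\theta_n^s\,d\theta=\frac{\pi^{(n-1)/2}\,\Gamma(\frac{s+1}2)}{\Gamma(\frac{n+s}2)},$$
which is the formula in \eqref{bn}. Stirling's formula gives
\begin{align}
n|K|&=\omega_{n-1}\Big(1+O\Big(\frac{\log n}n\Big)\Big),\label{vol}\\
\log|K|&=\frac n2\log\frac{2\pi e}n-\log(\sqrt2\,\pi n)+O\Big(\frac{\log n}n\Big),\label{logvol}\\
\log(nk_n|K|)&=\frac12\log\frac2{\pi n}-\frac{\log(n/2)+\gamma-1/2}{2n}+O\Big(\frac{\log n}{n^2}\Big).\notag
\end{align}
Since $b_n=(1-1/n)\cdot nk_n|K|\cdot|K|^{-1/n}$, we obtain
\begin{equation}\label{expansion}
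\log(\pi\sqrt e\,b_n)=\frac{\log n+2\log(2\pi)-\gamma-3/2}{2n}+O\Big(\frac{\log n}{n^2}\Big).
\end{equation}

\subsection{Two-sided bounds in every dimension.}
It suffices to prove the upper bounds in Theorems~\ref{main} and~\ref{shape} for smooth domains. Indeed, place the origin inside $\Omega$ and choose smooth convex $\Omega_j$ with $\Omega\subset\Omega_j\subset(1+1/j)\Omega$. By comparison and scaling, $u_{\Omega_j}\to u_\Omega$ uniformly. Hence $\|\nabla u_\Omega\|_{L^\infty}\le\liminf\|\nabla u_{\Omega_j}\|_{L^\infty}$, while the volumes and the asymmetries $\mathcal A_K$ converge.

If $\Omega$ is smooth, the subharmonic function $|\nabla u|^2$ attains its maximum on the boundary. After a similarity we may therefore assume
\begin{equation}\label{normal}
\Omega\subset H,\qquad0\in\partial\Omega,\qquad|\Omega|=|K|,\qquad\tau:=\partial_yu(0)=\|\nabla u\|_{L^\infty(\Omega)}.
\end{equation}
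Lemma~\ref{green}(1) and \eqref{ints} then give
$$\frac\tau{k_n}\le\int_\Omega p\,dx\le\int_Kp\,dx=n|K|.$$
Together with \eqref{tauK}, this proves
\begin{equation}\label{first}
b_n\le c_n\le\frac n{n-1}\,b_n.
\end{equation}

\subsection{A remark on starting at a fixed distance.}
Let $n\ge3$ and $\varepsilon>0$. Let $G$ be the Green function of $H$ with pole $x_0=\varepsilon e_n$, and choose $s$ so that $D=\{G>s\}$ has volume $1$. This set is convex, because Green functions of convex domains have convex superlevel sets \cite{gabriel,lewis}. Also, $x_0$ is within distance $\varepsilon$ of $\partial D$.

\begin{proposition}
If $\Omega$ is convex, $|\Omega|=1$ and $x\in\Omega$ is within distance $\varepsilon$ of $\partial\Omega$, then $u_\Omega(x)\le\frac n{n-2}\,u_D(x_0)$.
\end{proposition}

\begin{proof}
We may assume $x=x_0$ and $\Omega\subset H$. Since $G-s$ is the Green function of $D$,
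$$u_\Omega(x_0)\le\int_\Omega G\le\int_DG=u_D(x_0)+s.$$
For $0<t<1$ the dilation of $H$ about $x_0$ by the factor $t$ lies in $H$, so $G(x_0+t(z-x_0))\ge t^{2-n}G(z)$. Hence $|\{G>\lambda s\}|\ge\lambda^{-n/(n-2)}$ for $\lambda\ge1$. Integrating in $\lambda$ gives $u_D(x_0)\ge(n-2)s/2$.
\end{proof}

\section{Proof of Theorem 1 and Theorem 2}

\subsection{Outline of the Argument.}
Throughout this section $n$ is larger than a universal constant. For smaller $n$, Theorem~\ref{shape} follows from \eqref{first} by increasing $C$. In \S\S3.1--3.4, $\Omega$ is smooth and normalized as in \eqref{normal}.

Let $F\in W^{1,2}(\Omega)\cap C(\overline\Omega)$ satisfy $F\le p$. Then
$$\int_{\partial\Omega}p\,|\nabla u|\,d\sigma\ge\int_{\partial\Omega}F\,|\nabla u|\,d\sigma=\int_\Omega F\,dx-\int_\Omega\nabla u\cdot\nabla F\,dx.$$
Lemma~\ref{green}(1) and $2ab\le a^2+b^2$ give
\begin{equation}\label{start}
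\frac\tau{k_n}\le\int_\Omega\Big(p-F+\frac{r^2|\nabla F|^2}{2n^2}\Big)dx+\frac{n^2}2\int_\Omega\frac{|\nabla u|^2}{r^2}\,dx.
\end{equation}
We first remove $u$ from the right-hand side (\S3.2). Then we choose $F$ and estimate the resulting integrand pointwise (\S3.3). This gives the upper bound (\S3.4). The lower bound comes from flattening $K$ near the origin (\S3.5).

\subsection{A weighted energy estimate.}
The following lemma is a weighted version of the classical bounds for the torsional rigidity by vector fields of prescribed divergence, cf.\ Diaz and Weinstein \cite{DW}.

\begin{lemma}\label{energy}
Let $n\ge6$ and let $\varphi=\varphi(y)$ be Lipschitz. Then
$$W:=\int_\Omega\frac{|\nabla u|^2}{r^2}\,dx\le\int_\Omega\left(\frac{(1+\varphi')^2}{(n-3)^2}+\frac{\varphi^2}{r^2}\right)dx.$$
\end{lemma}

\begin{proof}
The function $r^{-2}$ belongs to $W^{2,1}_{\rm loc}(\mathbb R^n)$, and $\Delta r^{-2}=-2(n-5)r^{-4}\le0$. Testing the equation with $u/r^2$ gives
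$$\int_\Omega\frac u{r^2}\,dx=W-\frac12\int_\Omega u^2\,\Delta r^{-2}\,dx\ge W.$$
The vector field
$$X=\frac1{r^2}\Big(-\frac{1+\varphi'(y)}{n-3}\,x',\ \varphi(y)\Big)$$
has distributional divergence $-r^{-2}$. Therefore
$$W\le\int_\Omega X\cdot\nabla u\,dx\le W^{1/2}\Big(\int_\Omega r^2|X|^2\,dx\Big)^{1/2},$$
which is the assertion.
\end{proof}

\subsection{The pointwise inequality.}
Set
$$y_0=\frac2n,\qquad\bar y=\max(y,y_0),\qquad m=\frac1{(n\bar y)^2}\le\frac14,\qquad L=\log\frac{\bar y}{|x|^n},$$
so that $p=(y/\bar y)e^L$. Let $g(t)=e^t$ for $t\le0$ and $g(t)=1+t$ for $t\ge0$. We choose
$$F=\frac y{\bar y}\,g(L),\qquad\varphi=\frac1{n^2\bar y}.$$
Then $0\le F\le p$. The function $F$ is continuous on $\overline H$ and locally Lipschitz away from the origin, where $|\nabla F|$ grows only logarithmically. So $F$ is admissible. By \eqref{start} and Lemma~\ref{energy},
\begin{equation}\label{calib}
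\frac\tau{k_n}\le\int_\Omega\Phi\,dx,\qquad\Phi=p-F+\frac{r^2|\nabla F|^2}{2n^2}+\frac E2,
\end{equation}
where
$$E=\frac{n^2}{(n-3)^2}(1+\varphi')^2+\frac m{r^2}.$$
The function $\Phi$ does not depend on $\Omega$. The role of $\varphi$ is to cancel the term $1/y^2$ in \eqref{gradp}, which would otherwise cost a factor $\log n$.

Let $Q=p-1-\log p$ on $K$ and $Q=0$ elsewhere. Note that $Q\ge0$.

\begin{lemma}\label{point}
There is a function $R\ge0$ with $\int_HR\,dx\le C|K|/n$ such that
$$\Phi\le1+Q-\frac14(1-p^2)_++\frac Cn+R\qquad\mbox{a.e. in}~H.$$
\end{lemma}

\begin{proof}
Put $R_0=mr^{-2}1_{\{r<1-n^{-1/2}\}}$. If $r\ge1-n^{-1/2}$, then $r^{-2}\le1+3n^{-1/2}$. So everywhere
\begin{equation}\label{mr}
\frac m{r^2}\le m+\frac{3m}{\sqrt n}+R_0\le m+m^2+\frac Cn+R_0.
\end{equation}

\emph{Case 1: $y>y_0$.} Here $L=\log p$, $g'(L)=\min(1,p)$ and $\varphi'=-m$. We have $r\min(1,p)\le1$, because $p\le|x|^{1-n}$. By \eqref{gradp},
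$$\frac{r^2|\nabla F|^2}{n^2}\le\min(1,p)^2\,(1+mr^2)\le\min(1,p)^2+m.$$
By \eqref{mr},
$$E\le(1-m)^2+\frac Cn+\frac m{r^2}\le1-m+2m^2+\frac Cn+R_0.$$
The terms linear in $m$ cancel in the sum. Since $p-F=Q$, we get
$$\Phi\le1+Q-\frac12(1-p^2)_++m^2+\frac Cn+R_0.$$
If $p\le1/2$, then $m^2\le1/16\le(1-p^2)/4$. So the claimed inequality holds with the error $R_0+R_1$, where $R_1=m^21_{\{y>y_0,\ p>1/2\}}$.

For $y<y_0$ we have $\varphi'=0$, $m=1/4$ and $|\nabla L|=n/|x|$. Hence, by \eqref{mr},
\begin{equation}\label{layer}
E\le\frac43+R_0,\qquad\frac{r|\nabla F|}n\le\frac r2\,g(L)+g'(L).
\end{equation}

\emph{Case 2: $y<y_0$ and $|x|^n\ge8y_0$.} Here $F=p$ and $g(L)=g'(L)=e^L\le1/8$. Also $re^L\le1/8$: this is clear for $|x|\le1$, and for $|x|>1$ we have $re^L\le y_0$. By \eqref{layer},
$$\Phi\le\frac1{32}+\frac23+R_0\le\frac34+R_0,$$
which suffices.

\emph{Case 3: $y<y_0$ and $|x|^n<8y_0$.} Here $r\le1$, $g(L)\le1+L_+$ and $g'(L)\le1$. Since $\log p\le L$, we have $p-F\le p\le Q+1+L_+$. By \eqref{layer},
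$$\Phi\le Q+R_0+R_2,\qquad R_2=C(1+L_+)^21_{\{y<y_0,\ |x|^n<8y_0\}},$$
which again suffices.

It remains to integrate $R=R_0+R_1+R_2$. Since $\int_0^\infty m\,dy=1/n$,
$$\int_HR_0\,dx=\frac1n\cdot\frac{n-1}{n-3}\,\omega_{n-1}(1-n^{-1/2})^{n-3}\le\frac{C\omega_{n-1}}{n^2}.$$
The section of $\{p>1/2\}$ at height $y>y_0$ has volume at most $\omega_{n-1}(2y)^{1-1/n}\le C\omega_{n-1}y$. Therefore
$$\int_HR_1\,dx\le C\omega_{n-1}\int_{y_0}^\infty\frac{y\,dy}{(ny)^4}\le\frac{C\omega_{n-1}}{n^2}.$$
Finally, let $\rho=(8y_0)^{1/n}$ and $t=(r/\rho)^{n-1}$. On the support of $R_2$ we have $L_+\le2\log(1/t)$, so
$$\int_HR_2\,dx\le Cy_0\,\omega_{n-1}\rho^{n-1}\int_0^1\big(1+2\log(1/t)\big)^2dt\le\frac{C\omega_{n-1}}{n^2}.$$
By \eqref{vol}, $\omega_{n-1}/n^2\le C|K|/n$.
\end{proof}

\subsection{The Main Argument.}
By \eqref{ints}, $\int_HQ\,dx=(n-2+1/n)|K|$. Inserting Lemma~\ref{point} into \eqref{calib} and using $|\Omega|=|K|$, we find
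\begin{equation}\label{almost}
\frac\tau{k_n}\le(n-1)|K|+\frac{C|K|}n-\frac14\int_{\Omega\setminus K}(1-p^2)\,dx.
\end{equation}
Let $\delta=|\Omega\setminus K|/|K|$, so that $\mathcal A_K(\Omega)/2\le\delta\le1$. By \eqref{dist} and $n/(n-1)\le2$, the set where $(1+\delta/2)^{-1}<p^2\le1$ has volume at most $\delta|K|/2$. So a part of $\Omega\setminus K$ of volume at least $\delta|K|/2$ lies outside this set. On that part
$$1-p^2\ge\frac{\delta/2}{1+\delta/2}\ge\frac\delta3.$$
The last integral in \eqref{almost} is therefore at least $\delta^2|K|/6$. Dividing by $(n-1)|K|$ and using \eqref{tauK}, we obtain
$$\frac\tau{b_n|\Omega|^{1/n}}\le1+\frac C{n^2}-\frac{\mathcal A_K(\Omega)^2}{96\,n}.$$
Since $c_n\ge b_n$, this proves all of Theorem~\ref{shape}. It also proves the upper bound in Theorem~\ref{main}.

\subsection{A better competitor.}
We now show that $c_n\ge(1+c/n^2)b_n$. Let $\varepsilon=1/(512n)$ and
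$$\zeta(s)=\begin{cases}(2\sqrt\varepsilon\,s-\varepsilon)_+&\mbox{for}~0\le s\le\sqrt\varepsilon,\\ s^2&\mbox{for}~s\ge\sqrt\varepsilon,\end{cases}\qquad K'=\{y>\zeta(|x|^{n/2})\}.$$
The function $\zeta$ is convex and nondecreasing, so $K'$ is convex. It contains $K$ and the half-ball $\{y>0,\ |x|^n<\varepsilon/4\}$. Points of $K'\setminus K$ satisfy $|x|^n<\varepsilon$ and $0<y<\varepsilon$. Hence
$$|K'\setminus K|\le V:=\omega_{n-1}\varepsilon^{2-1/n}.$$
The boundary of $K'$ is $C^{1,1}$ near every point it shares with $\overline K$. Thus $v=u_{K'}$ lies in $C^1(\overline K)$, and Lemma~\ref{green}(2) gives
\begin{equation}\label{gain}
\frac{\partial_yv(0)}{k_n}=(n-1)|K|+\int_{\partial K}v\,|\nabla p|\,d\sigma.
\end{equation}

To bound $v$ from below, let $\rho=(\varepsilon/8)^{1/n}$, which tends to $1$, and let $Z=\{r<\rho,\ 0<y<1/n\}$. On $Z$ we have $|x|^n\le\rho^ne^{1/(2n\rho^2)}<\varepsilon/4$, so $Z\subset K'$. The function
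$$w=\frac14\Big(1-\frac{r^n}{\rho^n}\Big)\,y\,\Big(\frac1n-y\Big)$$
vanishes on $\partial Z$ and satisfies
$$-\Delta w\le\frac14\Big(\frac{n(2n-3)}{4n^2\rho^2}+2\Big)\le1.$$
Hence $v\ge w$ on $Z$.

If $0<r^n<\varepsilon/16$, the vertical line through $x'$ enters $K$ at a height $0<y<\varepsilon/4$. At that point $v\ge w\ge y/(16n)$, and $|\nabla p|\ge1/y$ by \eqref{gradp}. Consequently
$$\int_{\partial K}v\,|\nabla p|\,d\sigma\ge\frac{\omega_{n-1}}{16n}\Big(\frac\varepsilon{16}\Big)^{1-1/n}\ge2V.$$
Let $t=V/(n|K|)$. By \eqref{vol}, $c/n^2\le t\le1$. From \eqref{tauK} and \eqref{gain} we get $\partial_yv(0)\ge(1+2t)b_n|K|^{1/n}$, whereas $|K'|^{1/n}\le(1+t)|K|^{1/n}$. Thus
$$c_n\ge\frac{1+2t}{1+t}\,b_n\ge\Big(1+\frac t2\Big)b_n.$$
Together with \eqref{first}, \S3.4 and \eqref{expansion}, this completes the proof of Theorem~\ref{main}. \qed

\subsection{Proof of the Corollaries.}

\begin{proof}[Proof of Corollary~\ref{per}]
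The isoperimetric inequality states that
\begin{equation}\label{iso}
|\Omega|^{1/n}\le\big(|\partial\Omega|/(n\omega_n^{1/n})\big)^{1/(n-1)},
\end{equation}
so the upper bound follows from Theorem~\ref{shape}. For the lower bound let $n\ge3$ and $\eta=1/(n-1)$. The polar description of $K$ gives
$$|\partial K|\le\int_{\mathbb S_+}\sqrt{\theta_n^2+\eta^2}\,d\theta\le\int_{\mathbb S_+}\Big(\theta_n+\frac{\eta^2}{\max(\theta_n,\eta)}\Big)d\theta\le\omega_{n-1}\Big(1+\frac{C\log n}n\Big).$$
Here we used that $\int_{\mathbb S_+}\theta_n\,d\theta=\omega_{n-1}$ and that the distribution of $\theta_n$ has density at most $(n-1)\omega_{n-1}$. On the other hand, $n\omega_n^{1/n}|K|^{1-1/n}\ge n|K|$. By \eqref{vol}, $K$ therefore gives equality in \eqref{iso} up to a factor $1+O(n^{-2}\log n)$, and \eqref{tauK} yields the lower bound. By \eqref{iso}, a maximizer then satisfies
$$\|\nabla u\|_{L^\infty}\ge b_n(1-Cn^{-2}\log n)|\Omega|^{1/n},$$
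and Theorem~\ref{shape} bounds its asymmetry.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ray}]
Theorem~\ref{shape} gives $\mathcal A_K(\Omega_n)\to0$. By Fubini's theorem it suffices to treat $|K|^{-1/n}K$. The section of $K$ at height $y\in(0,1)$ has volume
$$\omega_{n-1}\,y^{1-1/n}\big(1-y^{2-2/n}\big)^{(n-1)/2}.$$
By \eqref{vol}, the density of $t=\sqrt n\,y$ for a uniformly distributed point of $K$ converges pointwise to $te^{-t^2/2}$. By Scheff\'e's lemma it converges in $L^1$. It remains to rescale, using $\sqrt n\,|K|^{1/n}\to\sqrt{2\pi e}$ from \eqref{logvol}.
\end{proof}

\section{Proof of Theorem 3}

In this section constants may depend on $n$. We write $u_i=u_{\Omega_i}$ and $\tau_i=\|\nabla u_i\|_{L^\infty}$, and we let $d_i$ be the distance to $\partial\Omega_i$. Assume $\tau_1\le\tau_2$ and put
$$s=|\Omega_1\Delta\Omega_2|^{1/(n+1)}.$$
We must show $\tau_2-\tau_1\le Cs$. By \eqref{first}, $\tau_2\le C$. So we may assume that $s$ is positive and small, and that $s\le\tau_2/2$.

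\subsection{Moving away from the boundary.}
By the theorems of Makar-Limanov \cite{makar} and Kennington \cite{kenn}, $\sqrt{u_2}$ is concave. In particular, the second derivatives of $u_2$ in directions orthogonal to $\nabla u_2$ are nonpositive. For $e=\nabla u_2/|\nabla u_2|$ the equation then gives $\partial_e^2u_2\ge-1$. In other words, $|\nabla u_2|$ decreases at most at unit rate along the gradient curves parametrized by arclength. (This is the mechanism behind the P-function estimate.)

Start such a curve at a point where $|\nabla u_2|\ge\tau_2-s/2$, and follow it for a length $s$. This is possible because the gradient stays nonzero and $u_2$ increases. The endpoint $z$ satisfies
\begin{equation}\label{z}
|\nabla u_2(z)|\ge\tau_2-\frac{3s}2,\qquad u_2(z)\ge(\tau_2-s)s\ge\frac{\tau_2s}2.
\end{equation}
Since $u_2\le\tau_2d_2$, the ball $B(z,s/2)$ lies in $\Omega_2$.

Moreover, $B(z,s/4)\subset\Omega_1$. Otherwise, by convexity, half of a ball of radius $s/4$ would lie in $\Omega_2\setminus\Omega_1$. For small $s$ its volume exceeds $s^{n+1}$, which is impossible.

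\subsection{Comparing the two solutions.}
Choose a smooth convex domain $\Omega'$, compactly contained in $\Omega_1\cap\Omega_2$, with
$$B(z,s/5)\subset\Omega',\qquad|\Omega_i\setminus\Omega'|\le2s^{n+1}\quad(i=1,2).$$
Let $G_i$ be the Green function of $\Omega_i$. For $x\in\Omega'$, Green's formula gives
\begin{equation}\label{diff}
u_i(x)-u_{\Omega'}(x)=\int_{\Omega_i\setminus\Omega'}G_i(x,\xi)\,d\xi+\int_{\partial\Omega'}G_i(x,\xi)\,|\nabla u_{\Omega'}(\xi)|\,d\sigma(\xi).
\end{equation}
We compare $\Omega_i$ with the supporting half-space at a boundary point nearest to $\xi$. The reflection $\bar\xi$ of $\xi$ satisfies $|x-\bar\xi|\le|x-\xi|+2d_i(\xi)$. The formula for the Green function of a half-space and the mean value theorem then yield
$$G_i(x,\xi)\le k_n\,d_i(\xi)\,|x-\xi|^{1-n}.$$

The outer normal segments of length $d_i(\xi)$ issuing from the points $\xi\in\partial\Omega'$ are disjoint and lie in $\Omega_i\setminus\Omega'$. By convexity, the normal coordinates have Jacobian at least $1$. Therefore
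$$\int_{\partial\Omega'}d_i\,d\sigma\le|\Omega_i\setminus\Omega'|.$$
Also $d_i\le C$, and $|\nabla u_{\Omega'}|\le C$ by \eqref{first}. For $x\in B(z,s/8)$, formula \eqref{diff} now gives
$$0\le u_i(x)-u_{\Omega'}(x)\le Cs^{1-n}|\Omega_i\setminus\Omega'|\le Cs^2.$$
Thus $u_1-u_2$ is harmonic and bounded by $Cs^2$ in $B(z,s/8)$, so its gradient at $z$ is at most $Cs$. With \eqref{z} we conclude that
$$\tau_1\ge|\nabla u_1(z)|\ge\tau_2-Cs.$$

\subsection{Optimality of the exponent.}
The ball $B=B(e_n,1)$ has torsion function $u_B=(2y-|x|^2)/(2n)$ and maximal gradient $1/n$. Let $\Omega=B\cap\{y>\delta\}$ and $a^2=2\delta-\delta^2$. The harmonic function $u_B-u_\Omega$ equals $(a^2-r^2)/(2n)$ on the flat face of $\Omega$ and vanishes on the rest of $\partial\Omega$.

Let $h$ be the bounded harmonic function in $\{y>\delta\}$ with boundary values $(a^2-r^2)_+/(2n)$. Then $u_B-u_\Omega\le h$, with equality at $\delta e_n$. By Hopf's lemma and scaling, $\partial_yh(\delta e_n)=-\kappa a$, where $\kappa>0$ depends only on $n$. Hence
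$$\partial_yu_\Omega(\delta e_n)\ge\frac{1-\delta}n+\kappa a\ge\frac1n+\frac\kappa2\sqrt\delta$$
for small $\delta$, whereas $|B\setminus\Omega|\le C\delta^{(n+1)/2}$. Dilating $\Omega$ about $e_n$ to the volume of $B$ increases the gradient and keeps the symmetric difference below $C\delta^{(n+1)/2}$. So no exponent larger than $1/(n+1)$ is possible. \qed

\section{A Comment on the Numerics}

No computation is used in the proofs. The table lists rounded values of the explicit bounds \eqref{first} next to the earlier bound \eqref{old}.
$$\begin{array}{c|ccccc}
n&2&3&10&100&\infty\\\hline
b_n&0.282&0.283&0.234&0.199&0.193\\
nb_n/(n-1)&0.564&0.424&0.260&0.201&0.193\\
\omega_n^{-1/n}n^{-1/2}&0.399&0.358&0.288&0.249&0.242
\end{array}$$
In the plane $K$ is a disk and is far from optimal. In high dimensions the gap between $c_n$ and $b_n$ has relative order $n^{-2}$, and \S3.5 shows that a change of $K$ in the layer $y\lesssim1/n$ already gains this much. It would be interesting to know whether $n^2(c_n/b_n-1)$ converges.

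\end{document}
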